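\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\def\mp{\operatorname{mp}}
\def\rad{\operatorname{rad}}
\def\diam{\operatorname{diam}}
\def\eps{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Exact Ratios of Broadcast Domination to Multipacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \emph{broadcast domination number} $\gamma_b(G)$ is the least total radius of balls of positive integer radii that cover a graph $G$. Its dual, the \emph{multipacking number} $\mp(G)$, is the largest size of a vertex set with at most $r$ vertices in every ball of radius $r\ge1$. The ratio $\gamma_b/\mp$ is asymptotically at most $2$, and hypercubes are known to approach this value.

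In this paper, we determine how the worst ratio depends on the shape of the graph. For connected graphs with $\diam(G)/\rad(G)\to\rho$, the largest possible limit of $\gamma_b(G)/\mp(G)$ as $\mp(G)\to\infty$ is
\[
\frac{6}{1+2\rho}\quad\text{if }1\le\rho<2,\qquad\qquad \frac75\quad\text{if }\rho=2 .
\]
In particular, it jumps at $\rho=2$. We also show that the largest limit is exactly $7/5$ for $\delta$-hyperbolic graphs whenever $\delta\ge2$, and exactly $4/3$ for chordal graphs and for $\frac12$-hyperbolic graphs. Finally, for every $k$ we find a connected graph with $\mp(G)=k$ and $\gamma_b(G)=2k$, which answers a question of Beaudou, Brewster and Foucaud.

The main tool is a sweep along a diametral path that turns a shortage of multipacking vertices into a cheaper broadcast.
\end{abstract}

\hrule

\section{Introduction}

Suppose that transmitters are to be installed in a network so that every node hears one of them, and that a transmitter of range $r$ costs $r$. One may use a single strong transmitter, many weak ones, or anything in between. Erwin \cite{erwin} introduced the following parameter to measure the best choice. We write $N_r[v]$ for the ball of radius $r$ around $v$.

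\begin{definition}
A \emph{dominating broadcast} on $G$ is a function $f:V(G)\to\mathbb N$ such that the balls $N_{f(v)}[v]$ with $f(v)\ge1$ cover $V(G)$. The \emph{broadcast domination number} $\gamma_b(G)$ is the least value of $\sum_v f(v)$ over such functions.
\end{definition}

One transmitter at a central vertex gives $\gamma_b(G)\le\rad(G)$. Lower bounds come from the dual integer program, studied by Brewster, Mynhardt and Teshima \cite{bmt}.

\begin{definition}
A set $M\subseteq V(G)$ is a \emph{multipacking} if $|M\cap N_r[v]|\le r$ for all $v\in V(G)$ and all integers $r\ge1$. The \emph{multipacking number} $\mp(G)$ is the largest size of a multipacking.
\end{definition}

Clearly $\mp(G)\le\gamma_b(G)$. Improving a bound of Hartnell and Mynhardt \cite{hm}, Beaudou, Brewster and Foucaud \cite{bbf} proved $\gamma_b(G)\le2\mp(G)+3$ and conjectured that the $3$ is unnecessary. They knew no connected graph with $\gamma_b(G)=2\mp(G)>4$, and asked the following.

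\begin{question}[\cite{bbf}]\label{q}
Are there connected graphs with $\gamma_b(G)=2\mp(G)$ and $\mp(G)$ arbitrarily large?
\end{question}

Rajendraprasad, Sani, Sasidharan and Sen \cite{rsss} showed that the ratio $\gamma_b/\mp$ tends to $2$ on hypercubes. The diameter of a hypercube equals its radius. At the other extreme lie the tree-like graphs, such as chordal and hyperbolic graphs, whose diameter is about twice the radius. For these the worst ratio was known only to lie in certain intervals \cite{dfim,di}. We determine the worst ratio over the whole range between the two extremes.

\subsection{Results}

Our main result is a pair of inequalities.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for every connected graph $G$.
\begin{enumerate}
\item[(i)] If $\diam(G)\le2\rad(G)-36$, then $\ \mp(G)\ge\dfrac{2\diam(G)+\rad(G)-9}{6}$.
\item[(ii)] $\gamma_b(G)\le\dfrac75\mp(G)+\rad(G)-\dfrac12\diam(G)+C$.
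\end{enumerate}
\end{theorem}

Together they give $\gamma_b\le\max\{\frac75\mp,\ 6\mp-2\diam\}+O(1)$ for all connected graphs. Both inequalities are asymptotically sharp. For $\rho\in[1,2]$, let $\Lambda(\rho)$ be the supremum of $\limsup_t\gamma_b(G_t)/\mp(G_t)$ over all sequences of connected graphs with $\mp(G_t)\to\infty$ and $\diam(G_t)/\rad(G_t)\to\rho$. The theorem of \cite{rsss} gives $\Lambda(1)=2$.

\begin{theorem}\label{ratio}
$\Lambda(\rho)=\dfrac{6}{1+2\rho}$ for $1\le\rho<2$, and $\Lambda(2)=\dfrac75$.
\end{theorem}

Thus $\Lambda$ decreases from $2$ towards $6/5$ and then jumps up to $7/5$. The same constant governs hyperbolic graphs.

\begin{corollary}\label{hyp}
Every connected $\delta$-hyperbolic graph satisfies $\gamma_b(G)\le\frac75\mp(G)+2\delta+C+\frac12$. For each fixed $\delta\ge2$, over connected $\delta$-hyperbolic graphs,
\[
\limsup_{\mp(G)\to\infty}\frac{\gamma_b(G)}{\mp(G)}=\frac75 .
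\]
\end{corollary}

For the classes studied in \cite{dfim,di} that are defined by chordality or by hyperbolicity $\frac12$, the constant is smaller.

\begin{theorem}\label{chordal}
If a connected graph $G$ is chordal or $\frac12$-hyperbolic, then $\gamma_b(G)\le\frac43\mp(G)+4$. Over the connected graphs of either class,
\[
\limsup_{\mp(G)\to\infty}\frac{\gamma_b(G)}{\mp(G)}=\frac43 .
\]
\end{theorem}

Lastly, we answer Question~\ref{q}.

\begin{theorem}\label{equal}
For every $k\ge1$ there is a connected graph $G$ with $\mp(G)=k$ and $\gamma_b(G)=2k$.
\end{theorem}

\subsection{Proof Techniques}

For Theorem~\ref{main}(i) we place vertices on two shortest paths, as in \cite{bbf}. Our second path runs towards an end of the first and carries two different spacings.

Theorem~\ref{main}(ii) and Theorem~\ref{chordal} need a different idea, since we must exhibit broadcasts that cost less than the radius. Cutting a diametral path into pieces of odd length saves half a unit per cut, provided that one ball can serve the part of the graph belonging to each piece. Herke and Mynhardt \cite{herke} used such cuts in trees. To find them in an arbitrary graph, we record how far along the path one must go to pack $n$ vertices. Each additional vertex takes two or three more levels. We cut where the surplus of three-level steps reaches a record, and show that a vertex missed by the resulting balls would have allowed a denser packing.

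The examples for $7/5$ and $4/3$ are chains of copies of one small graph, a format due to \cite{hm}. Theorem~\ref{equal} uses powers of hypercubes.

\subsection{Related Results}

The two parameters coincide on strongly chordal graphs, and in particular on trees \cite{bmy}. The bound of \cite{bbf} comes from the inequality $\mp\ge(\diam+2\rad-9)/6$. Under its hypothesis, Theorem~\ref{main}(i) exchanges the roles of diameter and radius in this inequality.

Das, Foucaud, Islam and Mukherjee \cite{dfim} placed the limit superior for connected chordal graphs in $[10/9,3/2]$. Das and Islam \cite{di} placed it in $[4/3,3/2]$ for $\frac12$-hyperbolic graphs and for cacti. Theorem~\ref{chordal} closes the first two intervals, and Corollary~\ref{hyp} shows that $3/2$ is not the right constant for any hyperbolic class. We do not determine the constant for cacti. For $\delta\in\{1,\frac32\}$ we only place it in $[4/3,7/5]$. We also do not address the additive constant in the conjecture of \cite{bbf}.

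\subsection{Terminology}

Graphs are simple and connected, with at least two vertices. They are finite, apart from one auxiliary ray in Section~\ref{levels}. We write $D=\diam(G)$ and $R=\rad(G)$, and $v_0v_1\dots v_D$ always denotes a shortest path of length $D$. Constants hidden in $O(1)$ are absolute.

A graph is \emph{chordal} if it has no induced cycle of length at least four. It is \emph{$\delta$-hyperbolic} if, for any four vertices, the two largest of the sums $d(u,v)+d(w,x)$, $d(u,w)+d(v,x)$ and $d(u,x)+d(v,w)$ differ by at most $2\delta$. Chordal graphs are $1$-hyperbolic \cite{bkm}. We use the standard fact that a graph is $\delta$-hyperbolic if all its blocks are.

\section{Proof of Theorem~\ref{main}}

Two vertices in a ball of radius $r$ are at distance at most $2r$. This gives the following test.

\begin{observation}[\cite{bbf}]\label{test}
If every $U\subseteq M$ with $|U|\ge2$ contains two vertices at distance at least $2|U|-1$, then $M$ is a multipacking.
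\end{observation}

\subsection{The first inequality}

\noindent\textbf{Proof of Theorem~\ref{main}(i):}
Let $v_m$ be a middle vertex of $v_0\dots v_D$, and let $u$ be at distance $R$ from $v_m$. Reversing the path if necessary, assume that $b:=d(u,v_0)\ge\lceil D/2\rceil\ge m$. Put $e=R+m-b$. Then
\[
18\le R-\lceil D/2\rceil\le e\le R .
\]
Let $q_0q_1\dots q_b$ be a shortest path from $u$ to $v_0$. Put $f=3\lfloor e/6\rfloor$ and $\varphi(t)=t+\min\{t,f\}$. On the nonnegative integers, $\varphi$ takes each nonnegative multiple of $6$ exactly once. Let $M$ consist of the $v_i$ with $3\mid i$, and of the $q_t$ with $6\mid\varphi(t)$ and $\varphi(t)\le R-12$. Considering $t\ge f$ and $t<f$ separately, every such $t$ satisfies
\begin{equation}\label{tbound}
t\le R-e/2-6 .
\end{equation}
The right side is at most $b$ because $e\le R\le2m+1$, so these vertices exist.

Let $U\subseteq M$ have diameter $\Delta$ and at least two elements. We show that $|U|\le(\Delta+1)/2$. This is clear if all of $U$ was chosen from one of the two paths, as the chosen vertices of either path are at least $3$ apart. Otherwise let $I=\{i:v_i\in U\}$ and $T=\{t:q_t\in U\}$, both referring to chosen indices. Put
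\[
x=\min T,\quad y=\max T,\quad w=\varphi(y)-\varphi(x),\quad E=w-\Delta+9 .
\]
Then $|T|\le w/6+1=(\Delta+E-3)/6$. It therefore suffices to prove
\begin{equation}\label{Ibound}
|I|\le\Delta/3+1-E/6 .
\end{equation}
As $|I|\le\Delta/3+1$, we may assume $E>0$. Comparing distances to $v_0$ and to $v_m$, every $i\in I$ satisfies
\[
b-x-\Delta\le i\le b-y+\Delta\qquad\text{and}\qquad|i-m|\ge\theta:=R-x-\Delta .
\]
Since $w\le R-12-x$, we have $\theta\ge E+3$. There are three cases.

If $I$ has elements on both sides of $m$, then $|I|\le(\Delta-2\theta)/3+2\le(\Delta-2E)/3$.

If $I$ lies above $m$, then it lies in $[m+\theta,\ b-y+\Delta]$. This interval has length $2\Delta-(y-x)-e$. Since $w\le y-x+e/2$ and $e\ge18$, the length is at most $2\Delta-w-9=\Delta-E$.

If $I$ lies below $m$, then it lies in $[b-x-\Delta,\ m-\theta]$. This interval has length $2\Delta-(2R-e-2x)$. By \eqref{tbound}, $2R-e-2x\ge2(y-x)+12\ge w+12$, so the length is again at most $\Delta-E$.

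In all cases $|I|\le(\Delta-E)/3+1$, which proves \eqref{Ibound}. The same computation with $\Delta=0$ shows that no chosen $v_i$ equals a chosen $q_t$. Hence $M$ is a multipacking by Observation~\ref{test}, and $|M|=\lfloor D/3\rfloor+\lfloor R/6\rfloor\ge(2D+R-9)/6$. \qed

\subsection{Levels and steps}\label{levels}

Attach a ray $v_Dv_{D+1}v_{D+2}\dots$ to $G$ and call the result $G^+$. The \emph{level} of $u\in V(G)$ is $\lambda(u)=D-d(u,v_D)$, and we set $\lambda(v_j)=j$ on the ray. Let $L_j$ be the set of vertices of level $j\ge0$. The levels of adjacent vertices differ by at most one, and every vertex has a neighbour in the next level. For a vertex $u$ of level $p$, fix a path $u=u_p,u_{p+1},\dots$ with $u_i\in L_i$.

Define the \emph{detour} of $u$ at $j$ by $\eps_u(j)=d(u,v_j)-(j-\lambda(u))$. The triangle inequality gives
\begin{equation}\label{detour}
0\le\eps_u(j)-\eps_u(j+1)\le2,\qquad d(u_i,v_j)\ge\eps_u(j)+j-i\quad(i\ge\lambda(u)).
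\end{equation}

Call $j$ a \emph{neck} if $d(x,y)=2$ for all $x\in L_j$ and $y\in L_{j+2}$. A neck behaves much like a cut vertex.

\begin{lemma}\label{neck}
Let $j$ be a neck.
\begin{enumerate}
\item[(a)] If $\lambda(u)\le j$, then $d(u,v_{j+2})=j+2-\lambda(u)$.
\item[(b)] If $\lambda(u)\le j+2$, then $d(u,v_j)\le j+4-\lambda(u)$.
\item[(c)] If $\lambda(x)\le j$ and $\lambda(u)\ge j+2$, then $d(x,u)\ge j-\lambda(x)+d(v_j,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) go through $u_j$, and for (b) go through $u_{j+2}$. For (c), a shortest path from $x$ to $u$ contains some $y\in L_{j+2}$. Now $d(x,y)\ge j+2-\lambda(x)$ and $d(y,u)\ge d(v_j,u)-2$.
\end{proof}

\begin{definition}
A multipacking of $G^+$ \emph{ends before} $s$ if its vertices can be listed as $y_1,y_2,\dots$ with $\lambda(y_a)\le s-1-2a$ for all $a$. Let $s_n$ be the least integer $s\ge0$ such that some multipacking of size $n$ ends before $s$. In particular, $s_0=0$.
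\end{definition}

\begin{lemma}\label{extend}
Let $s=s_n$, let $Z=\{z_1,\dots,z_k\}$ be a multipacking of $G^+$, and let $s'\ge s+2k$. Suppose that, for each $a$,
\[
\lambda(z_a)\le s'-3-2(k-a),\qquad d(y,z_a)\ge s+2(a-1)-\lambda(y)\ \text{ whenever }\lambda(y)<s .
\]
Then $s_{n+k}\le s'$. The second condition holds in particular if $\lambda(z_a)\ge s+2(a-1)$.
\end{lemma}

\begin{proof}
Let $Y=\{y_1,\dots,y_n\}$ end before $s$. It is disjoint from $Z$ by the second condition. Suppose that a ball of radius $r$ contains $a\ge1$ vertices of $Y$ and $a'\ge1$ vertices of $Z$. It then contains some $y_i$ with $i\ge a$ and some $z_{i'}$ with $i'\ge a'$. Hence $2r\ge(2a+1)+2(a'-1)$, and so $r\ge a+a'$. Thus $Y\cup Z$ is a multipacking. The list $z_k,\dots,z_1,y_1,\dots,y_n$ shows that it ends before $s'$.
\end{proof}

Taking $Z=\{v_s\}$ gives $s_{n+1}\le s_n+3$. Deleting $y_1$ from a multipacking that ends before $s_{n+1}$ gives $s_n\le s_{n+1}-2$. We say that \emph{step $n$} goes from $s_{n-1}$ to $s_n$. It is \emph{long} if its length is $3$ and \emph{short} if its length is $2$. Only finitely many steps are short, since multipacking vertices on the ray are at least $3$ apart.

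Let $n^*$ be the largest $n$ with $s_n\le D+3$. A multipacking that ends before $D+3$ lies in $G$, so
\begin{equation}\label{nstar}
\mp(G)\ge n^*\qquad\text{and}\qquad s_{n^*}\ge D+1 .
\end{equation}

The next two lemmas say that long steps force the graph to be narrow, and that large detours force short steps.

\begin{lemma}\label{long}
Let $j=s_n$.
\begin{enumerate}
\item[(a)] If steps $n+1$ and $n+2$ are long, then $j$ is a neck.
\item[(b)] If steps $n+1,n+2,n+3$ are long, then no vertex $u$ satisfies all of $j+2\le\lambda(u)\le j+5$, $d(u,v_j)\ge5$ and $d(u,v_{j+3})\ge3$.
\item[(c)] Under the hypothesis of (b), $d(u,v_j)\le5$ whenever $j-1\le\lambda(u)\le j+5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x\in L_j$ and $y\in L_{j+2}$ are at distance at least $3$, then Lemma~\ref{extend} with $Z=\{x,y\}$ gives $s_{n+2}\le j+5$.

(b) For such a vertex $u$, the set $Z=\{v_j,v_{j+3},u\}$ is a multipacking by Observation~\ref{test}. By (a) and Lemma~\ref{neck}(c), it satisfies the conditions of Lemma~\ref{extend} with $s'=j+8$. This contradicts $s_{n+3}=j+9$.

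(c) If $\lambda(u)\le j+2$, use Lemma~\ref{neck}(b). Otherwise use (b), noting that $d(u,v_j)\ge6$ implies $d(u,v_{j+3})\ge3$.
\end{proof}

\begin{lemma}\label{run}
Let $s_n\ge\lambda(u)-2$, let $k\ge1$ and put $z=s_n+2k$. Suppose that $\eps_u(z)\ge1$, that $\eps_u(z-2)\ge5$ and, if $k\ge2$, that $\eps_u(z-4)\ge7$. Then $s_{n+k+1}\le z+3$. Consequently at least $k$ of the steps $n+1,\dots,n+k+1$ are short.
\end{lemma}

\begin{proof}
For $0\le a\le k$, take $v_{s_n+2a}$ if $a$ is even and $u_{s_n+2a}$ if $a$ is odd. By Lemma~\ref{extend}, it suffices to show that these vertices form a multipacking.

Let $U$ consist of $K+1\ge2$ of them. If they are not consecutive, then two of their levels differ by at least $2K+2$. Otherwise their levels are $x,x+2,\dots,y$, where $y=x+2K\le z$. We apply \eqref{detour}, using that $\eps_u$ is non-increasing.
\begin{itemize}
\item If the last vertex is $u_y$, then $U$ contains $v_{y-2}$ and some $u_i$ with $i\le x+2$. Their distance is at least $5+(2K-4)$.
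\item If the first and last vertices are $u_x$ and $v_y$, then their distance is at least $1+2K$.
\item If they are $v_x$ and $v_y$, then $K\ge2$, and $d(u_{x+2},v_{y-4})\ge7+(2K-6)$.
\end{itemize}
Each bound equals $2K+1$, so Observation~\ref{test} applies.
\end{proof}

\subsection{The second inequality}

Put $\beta(n)=5s_n-14n$. A long step raises $\beta$ by $1$ and a short step lowers it by $4$, so $\beta(n)\to\infty$. Let $n_0=0$. For $i\ge1$, let $n_i+1$ be the first index at which $\beta$ equals $5i+1$. Then $\beta(n_i)=5i$.

Fix $i\ge1$, and write $s=s_{n_{i-1}}$ and $c=s_{n_i}$. If $g_0$ of the steps from $s$ to $c$ are short, then there are $5+5g_0$ steps in all, and $c-s=15+14g_0$. Thus
\[
r=(c-s-1)/2
\]
is an integer with $r\ge7$. Let $m=s+r$.

Next let $n\le n_i$, and suppose that $g$ of the steps $n+1,\dots,n_i+1$ are short. Since $\beta(n_i+1)>\beta(n)$, there are at least $5g+1$ of these steps. Hence the five steps $n_i-3,\dots,n_i+1$ are long. Also $c+3-s_n\ge3(5g+1)-g$, that is,
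\begin{equation}\label{rec5}
c-s_n\ge14g .
\end{equation}

\begin{lemma}\label{cover5}
The ball $N_r[v_m]$ contains every vertex $u$ with $s\le\lambda(u)<c$.
\end{lemma}

\begin{proof}
Let $p=\lambda(u)$. It is enough to find $j$ with $d(u,v_j)\le\min\{j-s,\ c-1-j\}$, because this minimum equals $r-|j-m|$.

If $p\ge c-7$, then $d(u,v_{c-6})\le5$ by Lemma~\ref{long}(c), and $j=c-6$ works. By Lemma~\ref{long}(a), $c-9$ is a neck. So if $p=c-8$, then $d(u,v_{c-9})\le3$ by Lemma~\ref{neck}(b), and $j=c-9$ works.

Now let $p\le c-9$. Let $a_0$ be least with $s_{a_0}\ge p$, so that $s_{a_0}\le p+2$. Let $a\ge a_0$ be least such that steps $a+1$ and $a+2$ are long. Then $a\le n_i-3$, and $h=s_a$ is a neck. By Lemma~\ref{neck}(a), $d(u,v_{h+2})=h+2-p$. So $j=h+2$ works provided that
\begin{equation}\label{reach}
2h+4-p\le c-1 .
\end{equation}
If $a=a_0$, the left side is at most $p+8$, and we are done.

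Otherwise step $a$ is short, and no two consecutive steps among $a_0+1,\dots,a$ are long. Suppose that $k\ge1$ of them are short, and that the first short one starts at level $w$. Then $w\le s_{a_0}+3\le p+5$ and $h\le w+5k-3$. Moreover, $c\ge w+14k$ by \eqref{rec5}. Therefore
\[
2h+4-p\le w+10k+3\le c-1 ,
\]
which is \eqref{reach}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}(ii):}
Let $\eta=\max\{R-D/2,\ 7\}$. Call $i\ge0$ \emph{admissible} if $s_{n_i}\le D$ and some vertex of $G$ is within distance $(D-s_{n_i})/2+\eta$ of all vertices of $G$ of level at least $s_{n_i}$. A central vertex shows that $0$ is admissible. Let $i$ be the largest admissible index. By Lemma~\ref{cover5}, the levels below $s_{n_i}$ are covered by $i$ balls of total radius $(s_{n_i}-i)/2$. Hence
\[
\gamma_b(G)\le(D-i)/2+\eta .
\]
We claim that $\beta(n^*)\le5i+O(1)$. By \eqref{nstar}, this gives $5(D-i)\le14\mp(G)+O(1)$, and the theorem follows.

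Put $s=s_{n_{i+1}}$. If $s>D$, then $n^*\le n_{i+1}$, so $\beta(n^*)\le5(i+1)$. Suppose therefore that $s\le D$, and let $m=\lfloor(s+D)/2\rfloor$. As $i+1$ is not admissible, some $u\in V(G)$ of level $p\ge s$ has
\[
d(u,v_m)>(D-s)/2+7 .
\]
For $j\ge m$ this gives $\eps_u(j)>D+p-2j+6$. Since $\eps_u$ is non-increasing, $\eps_u(j)\ge7$ for all $j\le(D+p)/2$. Apply Lemma~\ref{run} from the first $s_n\ge p$, with $z\le(D+p)/2$ as large as possible. It shows that at least $(D-p)/4-O(1)$ short steps lie between levels $p$ and $D+3$.

No $j$ with $m\le j\le p-2$ is a neck. Otherwise Lemma~\ref{neck}(c) would give
\[
d(v_0,u)\ge j+d(v_j,u)\ge m+d(v_m,u)>D .
\]
So no long step starting in $[m,p-2]$ is followed by another long step. If $p>m$, then at least $(p-m)/5-O(1)$ short steps therefore lie between levels $m$ and $p$.

Whether or not $p>m$, the number $g$ of short steps between $s$ and $s_{n^*}$ is at least $(D-m)/5-O(1)\ge(D-s)/10-O(1)$. Hence
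\[
\beta(n^*)-\beta(n_{i+1})=\frac{s_{n^*}-s-14g}{3}\le O(1),
\]
which proves the claim. \qed

\section{Proofs of Theorem~\ref{ratio} and Corollary~\ref{hyp}}

\subsection{Lower bound}

Let $H$ be a graph with two \emph{terminals} $a$ and $z$. A \emph{chain} of $t$ copies of $H$ is obtained by joining the terminal $z$ of each copy, except the last, by an edge to the terminal $a$ of the next copy.

Let $H$ be obtained from the hypercube $Q_5$ by replacing each vertex with three pairwise non-adjacent \emph{twins}, and each edge with a $K_{3,3}$. Take $a$ to be one of the twins of $0^5$, and $z$ one of the twins of $1^5$.

\begin{proposition}\label{chain75}
The chain $G$ of $t$ copies of $H$ is $2$-hyperbolic and satisfies $\mp(G)\le2t$ and $\gamma_b(G)\ge14t/5$.
\end{proposition}

\begin{proof}
In any graph, the two largest of the three sums differ by at most the diameter. In a bipartite graph, the three sums have the same parity. Since $H$ is bipartite of diameter $5$, it is $2$-hyperbolic, and hence so is $G$.

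The three pairwise distances among three vertices of $Q_5$ have an even sum, which is at most $10$. If all are at least $3$, then they are $3,3,4$, and the coordinatewise majority is within distance $2$ of all three vertices. Twins are at distance $2$. So a multipacking has at most two vertices in each copy of $H$.

Every graph has an optimal dominating broadcast whose balls are pairwise disjoint \cite{dunbar}. Fix one for $G$. If one of its balls contains all neighbours of a vertex, then it contains that vertex, since otherwise the ball covering the vertex would meet it.

Let $B=N_r[x]$ be a ball of the broadcast that meets a given copy of $H$. Its trace on that copy is a ball of $H$ of some radius $r'$. The centre $y$ of the trace is $x$ or the terminal nearest to $x$. Let $y'$ be another twin of $y$ that is not a terminal. If $r'=1$, then $B$ contains all neighbours of $y'$ but not $y'$, which is impossible. If $r'\ge2$, the trace consists of all twins of the vertices in a Hamming ball of radius $r'$. If $r'=0$, then $y$ is a terminal. The trace containing $y'$ then has radius at least $2$, so it contains $y$ too, contrary to disjointness.

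Thus all traces come from Hamming balls of radius at least $2$. Two disjoint such balls in $Q_5$ have radius exactly $2$ and are complementary. So each copy of $H$ either lies in one ball or is split into two \emph{halves}.

Let $\ell$ be the number of halves in $B$, counting a whole copy as two. The numbers $\ell$ add up to $2t$, so it suffices to show $r\ge7\ell/5$. If the copy containing $x$ is split, then $r=2$ and $\ell=1$. Otherwise $r\ge5$, which suffices when $\ell\le3$. In this case each half of a split copy that lies in $B$ is centred at a terminal. Hence $B$ contains $3\ell$ vertices of a shortest path between the two extreme terminals of the chain, and $2r+1\ge3\ell$. This gives $r\ge6$ if $\ell=4$, and $r\ge7\ell/5$ if $\ell\ge5$.
\end{proof}

The following estimate is standard.

\begin{observation}\label{mid}
Let $G$ be $\delta$-hyperbolic, let $0\le s\le D$ and let $m=\lfloor(s+D)/2\rfloor$. Every $u\in V(G)$ of level at least $s$ satisfies $d(u,v_m)\le(D-s+1)/2+2\delta$. In particular, $R\le D/2+2\delta+\frac12$.
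\end{observation}

\begin{proof}
The vertices $v_0,v_D,u,v_m$ give $D+d(u,v_m)\le\max\{2D-m,\ D-s+m\}+2\delta$.
\end{proof}

\noindent\textbf{Proof of the lower bounds:}
The chains of Proposition~\ref{chain75} have $D/R\to2$ by Observation~\ref{mid}, and $\mp\ge(D+1)/3\to\infty$. This gives $\Lambda(2)\ge7/5$ and the lower bound in Corollary~\ref{hyp}.

For $1\le\rho<2$, attach a pendant path of length $\ell=\lfloor(\rho-1)n\rfloor$ to a vertex of $Q_n$. The resulting graph $G$ has $R=n$ and $D=n+\ell$. Moving all transmitters on the path to its point of attachment shows that $\gamma_b(G)\ge\gamma_b(Q_n)$, and $\gamma_b(Q_n)=n-1$ for $n\ge3$ \cite{bs}. By \cite{rsss}, $\mp(Q_n)\le n/2+6\sqrt{2n}$. Hence $\mp(G)\le n/2+\ell/3+O(\sqrt n)$, and $\Lambda(\rho)\ge6/(1+2\rho)$. \qed

\subsection{Upper bound}

\noindent\textbf{Proof of the upper bounds:}
Consider a sequence of graphs with $\mp\to\infty$ and $D/R\to\rho$. Then $R\to\infty$. If $\rho<2$, Theorem~\ref{main}(i) eventually applies, and
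\[
\frac{\gamma_b}{\mp}\le\frac{6R}{2D+R-9}\longrightarrow\frac{6}{1+2\rho}.
\]
If $\rho=2$, then $R-D/2=o(D)=o(\mp)$, and Theorem~\ref{main}(ii) gives $\Lambda(2)\le7/5$. The inequality in Corollary~\ref{hyp} follows from Theorem~\ref{main}(ii) and Observation~\ref{mid}. \qed

\section{Proof of Theorem~\ref{chordal}}

\subsection{Lower bound}

The \emph{$3$-sun} consists of a triangle and three further vertices $a,y,z$, each adjacent to a different pair of vertices of the triangle. It is chordal of diameter $2$. It is also $\frac12$-hyperbolic, since in a graph of diameter $2$ a difference of $2$ between the largest sums requires an induced $4$-cycle.

\begin{proposition}\label{chain43}
The chain $G$ of $t$ copies of the $3$-sun, with terminals $a$ and $z$, is chordal and $\frac12$-hyperbolic. It satisfies $\mp(G)\le t$ and $\gamma_b(G)\ge4t/3$.
\end{proposition}

\begin{proof}
The first statement follows by considering blocks. A multipacking has at most one vertex in each copy.

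In every copy, give weight $1/3$ to $a$ and to $z$, and weight $2/3$ to $y$. It suffices to show that a ball of radius $r\ge1$ has weight at most $r$. For $r=1$ this is immediate, so let $r\ge2$. The copy containing the centre contributes $4/3$. The copies beyond a terminal at distance $j$ from the centre contribute at most $h(r-j)$, where
\[
h(0)=0,\qquad h(1)=h(2)=1/3,\qquad h(x+3)=h(x)+4/3 .
\]
The distances from the centre to the two terminals add up to at least $2$. So the weight of the ball is at most
\[
4/3+\max\{2h(r-1),\ h(r)+h(r-2)\}.
\]
This equals $r$ for $r=2,3,4$, and it grows by $8/3$ when $r$ grows by $3$.
\end{proof}

\subsection{Upper bound}

Let $G$ be chordal or $\frac12$-hyperbolic. We use the levels and steps of Section~\ref{levels}.

\begin{lemma}\label{thin}
Let $u\in V(G)$ and $1\le m<D$.
\begin{enumerate}
\item[(a)] If $\eps_u(m)\ge2$, then $\eps_u(j)\ge\eps_u(m)+2(m-j)-2$ for $0\le j\le m$.
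\item[(b)] If $m-1$ is a neck and $\lambda(u)\ge m+1$, then $d(u,v_m)\le d(u,v_{m-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note a property of chordal graphs.

$(\dagger)$ Two distinct vertices of $L_m$ that are joined by a path with interior in lower levels are adjacent.

Indeed, they are also joined by a path with interior in higher levels. If they were not adjacent, shortest paths of the two kinds would form an induced cycle of length at least four.

(a) Let $S=d(v_j,v_D)+d(u,v_m)$. The other two sums for these four vertices are $S-\eps_u(m)$ and $S+\eps_u(j)-\eps_u(m)-2(m-j)$. If $G$ is $\delta$-hyperbolic and $\eps_u(m)>2\delta$, then the latter is at least $S-2\delta$. This proves (a) unless $G$ is chordal and $\eps_u(m)=2$.

In that case $d(u_m,v_m)\ge2$ whenever $\lambda(u)\le m$. By $(\dagger)$, every path from $u$ to $v_j$ therefore contains a vertex of level at least $m$. Hence $d(u,v_j)\ge(m-\lambda(u))+(m-j)$, that is, $\eps_u(j)\ge2(m-j)$.

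(b) A shortest path from $v_{m-1}$ to $u$ contains some $y\in L_{m+1}$. The vertices $v_{m-1}$ and $y$ have a common neighbour $w\in L_m$. We have $d(w,v_m)\le1$. This follows from $(\dagger)$ if $G$ is chordal, and from the three sums for $v_{m-1},v_D,w,v_m$ if $G$ is $\frac12$-hyperbolic. Thus $d(v_m,y)\le2=d(v_{m-1},y)$.
\end{proof}

Now put $\beta(n)=3s_n-8n$. A long step raises $\beta$ by $1$ and a short step lowers it by $2$. Let $n_0=0$. For $i\ge1$, let $n_i$ be the \emph{largest} $n\ge2$ such that
\begin{equation}\label{cand}
\beta(n+1)=3i+1,\qquad\beta(n')\le3i+1\ \text{ for all }n'\le n,\qquad\beta(n-2)<3i+1 .
\end{equation}
Such an $n$ exists: take $n+1$ to be the first index at which $\beta$ equals $3i+1$. The last condition says that steps $n_i-1,n_i,n_i+1$ are long. In particular $\beta(n_i)=3i$, and so $n_{i-1}<n_i$.

Fix $i\ge1$ with $c:=s_{n_i}\le D$, and write $s=s_{n_{i-1}}$. If $g_0$ of the steps from $s$ to $c$ are short, then $c-s=9+8g_0$. Put
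\[
r=(c-s-1)/2=4(g_0+1),\qquad m=s+r .
\]
If $n\le n_i$ and $g$ of the steps $n+1,\dots,n_i+1$ are short, then by \eqref{cand} there are at least $3g$ of these steps. Hence
\begin{equation}\label{rec3}
c+3-s_n\ge8g .
\end{equation}

\begin{lemma}\label{early}
If $i\ge2$, then there is a neck in $[s,m-2]$.
\end{lemma}

\begin{proof}
Let $n=n_{i-1}$. Step $n+1$ is long. If step $n+2$ is also long, then $s$ is a neck by Lemma~\ref{long}(a).

Otherwise $g_0\ge1$, so $r\ge8$. Let $n'+1$ be the first index after $n+2$ at which $\beta$ returns to $\beta(n+1)$. If $n'\ge n+4$, then $n'$ satisfies \eqref{cand} for $i-1$, contrary to the choice of $n$. So $n'+1=n+4$, and steps $n+3$ and $n+4$ are long. Thus $s+5$ is a neck.
\end{proof}

\begin{lemma}\label{cover3}
Every vertex $u$ with $s\le\lambda(u)<c$ satisfies $d(u,v_m)\le r$ if $i\ge2$, and $d(u,v_m)\le r+1$ if $i=1$.
\end{lemma}

\begin{proof}
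Suppose not, and write $p=\lambda(u)$ and $\eps=\eps_u$. From $d(u,v_m)\ge r+1$ we get
\[
\eps(m)\ge p-s+1=c+p-2m .
\]
We also have $\eps(m)\ge2$. This is clear if $i=1$ or $p>s$. The case $i\ge2$, $p=s$ does not occur, since Lemmas~\ref{early} and~\ref{neck}(a) would give $d(u,v_m)=r$. By \eqref{detour} and Lemma~\ref{thin}(a), for all $j\ge0$,
\begin{equation}\label{profile}
\eps(j)\ge\min\{c+p-2j,\ \eps(m)\},\qquad\eps(j)\ge c+p-2j-2 .
\end{equation}
Let $n$ be largest with $s_n\le p$. Then $s_n\ge s$ and $s_n\ge p-2$.

\emph{Case 1: $p\le s+3$.} Lemma~\ref{thin}(a) gives $\eps(j)\ge2(m-j)$ for $j\le m$. So Lemma~\ref{run} applies with $k=\lfloor(m-1-s_n)/2\rfloor$ whenever $k\ge1$, and it yields $k$ short steps between $s$ and $c$. If $r\ge8$, then $k\ge(r-4)/2\ge r/4>g_0$, a contradiction. If $r=4$, then $g_0=0$. For $p\le s+2$ we have $s_n=s$ and $k=1$, again a contradiction. For $p=s+3$, the level $s+3$ is a neck, so $d(u,v_{s+5})=2$ and $d(u,v_m)\le3$, which is impossible.

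\emph{Case 2: $p\ge s+4$ and $r=4$.} Let $j=c-6=m-1$. The three steps starting from $j$ are long, so $j$ is a neck. If $p=j+1$, then Lemma~\ref{neck}(b) gives $d(u,v_m)\le4$, which is impossible. If $p\ge j+2$, then $d(u,v_j)\ge d(u,v_m)\ge5$ by Lemma~\ref{thin}(b). Also $d(u,v_{j+3})\ge d(u,v_m)-2\ge3$. This contradicts Lemma~\ref{long}(b).

\emph{Case 3: $p\ge c-7$ and $r\ge8$.} Lemma~\ref{long}(c) gives $d(u,v_m)\le5+(c-6-m)=r$, a contradiction.

\emph{Case 4: $s+4\le p\le c-8$.} Here $\eps(m)\ge5$. Put $E=c-p\ge8$ and $y=p-s_n$. Let $k$ be largest such that $z=s_n+2k$ satisfies $2z<c+p$. Then $4k\ge E+2y-4$, so $k\ge1$. By \eqref{profile}, Lemma~\ref{run} applies, and it yields $k$ short steps between $s_n$ and $c$. Hence \eqref{rec3} gives
\[
8k\le E+y+3\le4k+7-y .
\]
This forces $k=1$, $E=8$ and $y=0$.

Thus $s_n=p=c-8$, so $n=n_i-3$ and step $n+1$ is short. Step $n$ is long, as otherwise \eqref{rec3} would fail for $n-1$. So $s_{n-1}=c-11$. Consider
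\[
Z=\{v_{c-11},\ v_{c-8},\ u_{c-7},\ v_{c-5}\}.
\]
By \eqref{detour} and \eqref{profile}, the distances from $u_{c-7}$ to $v_{c-11}$, $v_{c-8}$ and $v_{c-5}$ are at least $8$, $5$ and $4$ respectively. So $Z$ is a multipacking by Observation~\ref{test}. Lemma~\ref{extend} with $s'=c-1$ now gives $s_{n_i}=s_{n+3}\le c-1$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{chordal}:}
Let $i$ be largest with $s:=s_{n_i}\le D$. By Lemma~\ref{cover3}, the levels below $s$ are covered at cost at most $(s-i)/2+1$. Since $G$ is $1$-hyperbolic, Observation~\ref{mid} covers the rest of $G$ at cost at most $(D-s+5)/2$. Hence $\gamma_b(G)\le(D-i+7)/2$.

As $s_{n_{i+1}}>D$, we have $n^*\le n_{i+1}$, and so $\beta(n^*)\le3i+4$. By \eqref{nstar}, $3(D-i)\le8\mp(G)+1$. Therefore $\gamma_b(G)\le\frac43\mp(G)+4$. Proposition~\ref{chain43} shows that $4/3$ cannot be lowered in either class. \qed

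\section{Proof of Theorem~\ref{equal}}

Let $h=\lceil k/2\rceil$. Choose a multiple $q$ of $h$ so large that
\[
\left(\frac{2k}{2k-1}\right)^{q-1}>2k\qquad\text{and}\qquad\exp\left(-\frac{q}{8k-2}\right)<\frac1{k+1}.
\]
Put $n=(4k-1)q$. Let $G$ have vertex set $\{0,1\}^n$, with two distinct vertices adjacent when their Hamming distance is at most $2q$. A ball of radius $r$ in $G$ is a Hamming ball of radius $2rq$, and $\rad(G)=2k$.

\begin{lemma}\label{eqb}
$\gamma_b(G)=2k$.
\end{lemma}

\begin{proof}
Let $W(a)$ be the size of a Hamming ball of radius $a$. For $i<(2k-1)q$ we have $\binom n{i+1}\ge\frac{2k}{2k-1}\binom ni$, and hence $W(i+1)\ge\frac{2k}{2k-1}W(i)$. Therefore
\begin{equation}\label{vol}
W(2jq+q-1)>2k\,W(2jq)\qquad(0\le j\le k-1).
\end{equation}
Consider balls of positive radii with total radius at most $2k-1$, and let $r$ be the largest radius. If $r\le k-1$, then by \eqref{vol} each ball has fewer than $2^n/(2k)$ vertices, so the balls do not cover $G$.

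If $r\ge k$, put $j=2k-1-r\le k-1$. The largest ball misses exactly $W(n-2rq-1)=W(2jq+q-1)$ vertices. The other balls together cover at most $jW(2jq)$ vertices, which is too few by \eqref{vol}. Hence $2k\le\gamma_b(G)\le\rad(G)=2k$.
\end{proof}

\begin{lemma}\label{eqm}
$\mp(G)=k$.
\end{lemma}

\begin{proof}
A ball of radius $k$ has Hamming radius $n/2+q/2$. By Hoeffding's inequality, such a ball with a uniformly random centre misses a given vertex with probability at most $\exp(-q/(8k-2))<1/(k+1)$. So any $k+1$ vertices lie in a common ball of radius $k$, and $\mp(G)\le k$.

For the reverse inequality, assume $k\ge2$. Flipping the coordinates one at a time, twice in the same order, traces an isometric cycle of length $2n$ in $Q_n$. Mark $2h$ equally spaced vertices on it. They form $h$ antipodal pairs, and consecutive ones are at Hamming distance $n/h>4q$. Let $M$ consist of $k$ marked vertices.

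A ball of radius $r\le k-1$ has Hamming diameter at most $4rq<n$. It therefore contains at most $h$ marked vertices, which suffices if $r\ge h$. If $r<h$, then $4rq<n/2$. The marked vertices in the ball then lie on an arc of length at most $4rq$, so there are at most $r$ of them. Balls of radius at least $k$ impose no condition. Thus $M$ is a multipacking.
\end{proof}

Theorem~\ref{equal} follows from Lemmas~\ref{eqb} and~\ref{eqm}. \qed

\end{document}
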